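# Leighton and non-Leighton groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** For which fundamental groups does a common covering of two finite complexes force a finite common covering? We answer this question for all groups built from free abelian groups by amalgamations and HNN-extensions over cyclic subgroups. The only obstructions are the subgroups $F_2\times\mathbb Z$ and $\mathrm{BS}(1,n)$, $|n|\ge2$. As a consequence, a finitely presented residually free group has this property if and only if it is a limit group, and an Artin group has it if and only if it is a free product of free abelian groups.

## 0. Introduction

**Leighton's theorem** [Lei82]. *Finite graphs with isomorphic universal coverings have isomorphic finite coverings.*

For two-complexes this is false [Wis07]: there are *non-Leighton pairs*, i.e. pairs of finite complexes with a common covering and with no finite one. Dergacheva and Klyachko [DK21] obtained a very small pair by amalgamating the group $\mathrm{BS}(3,5)$ with the torus group and with the Klein-bottle group over a cyclic subgroup. Here $\mathrm{BS}(m,n)=\langle c,d\mid d^{-1}c^md=c^n\rangle$. Further examples can be found in [For22] and [DK24]. On the other hand, Bridson and Shepherd [BrS20] showed that a complex with free fundamental group never belongs to such a pair, however many cells it has.

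Call a finitely presented group $\Gamma$ *Leighton* if no finite complex with fundamental group $\Gamma$ belongs to a non-Leighton pair. Nothing is assumed about the second complex.

> *Which groups are Leighton?*

Complexes in this paper are connected and simplicial, and coverings are simplicial. The positive results hold also for presentation complexes: one lets the automorphism group of the universal covering act on the second barycentric subdivision.

Let $\mathcal H_0$ be the class of finitely generated free abelian groups. Let $\mathcal H_{n+1}$ consist of the fundamental groups of finite graphs of groups with vertex groups in $\mathcal H_n$ and cyclic (possibly trivial) edge groups. A group *has a cyclic hierarchy* if it lies in some $\mathcal H_n$. Examples are free and surface groups without torsion, Baumslag–Solitar groups, the groups of [DK21], and all *limit groups*, i.e. finitely generated fully residually free groups [KhM98], [Sel01].

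**Main theorem** (short form). *A group with a cyclic hierarchy is Leighton if and only if it contains neither $F_2\times\mathbb Z$ nor $\mathrm{BS}(1,n)$ with $|n|\ge2$. The "only if" part holds for all finitely presented groups.*

Thus even $F_2\times\mathbb Z$, which is linear and subgroup separable, is not Leighton.

**Corollary.**

1. *A finitely presented residually free group is Leighton if and only if it is a limit group.*
2. *An Artin group is Leighton if and only if it is a free product of free abelian groups.*
3. *A group that has a locally finite Cayley graph in common with a limit group is commensurable with this limit group.*

Besides [BrS20], the closest positive results are the rigidity theorems of [StW19], [ShW22] and [MSSW23]. They give abstract commensurability for certain free products and graphs of groups, under rigidity assumptions on the vertex groups or on their patterns of edge groups. We have to deal with arbitrary complexes, hierarchies of arbitrary length, and flats on which the automorphism group acts non-discretely.

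Several ideas are borrowed. Gluing according to the Haar measure is due to Woodhouse [Woo18]. The local closures $G^r$ are used in [SGW19] and [BrS20]. Canonical hierarchies are applied to quasi-isometries of limit groups in [Mes23]. Our independence lemma is a coarse version of Tits's independence property for trees. The non-Leighton pairs combine Ledrappier's equation [Led78] with the encoding of linear systems by graphs from [CFI92].

We make no attempt to minimise the number of cells. Also, we do not know whether the fundamental groups of closed hyperbolic 3-manifolds are Leighton.

## 1. Algebraic lemmata

A *linear system* on a group $\Gamma$ is a finite list of conditions
$$
x(\gamma w_1)+\dots+x(\gamma w_l)=b\quad\text{for all }\gamma\in\Gamma
$$
on a function $x\colon\Gamma\to\mathbb Z/p$, where $p$ is a prime, $w_j\in\Gamma$ and $b\in\mathbb Z/p$. A solution is *periodic* if it factors through a finite quotient group of $\Gamma$.

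**Equation lemma.** *If $\Gamma$ contains $F_2\times\mathbb Z$ or $\mathrm{BS}(1,n)$ with $|n|\ge2$, then some linear system on $\Gamma$ has a solution, but no periodic solution.*

**Proof.** A system whose words $w_j$ lie in a subgroup can be solved on each coset separately. So we may assume that $\Gamma$ is one of the two groups.

For $\mathrm{BS}(1,n)$, take a prime $p$ dividing $n$ and the condition $x(\gamma c)+(p-1)x(\gamma)=1$. It is solvable, since $c$ has infinite order. In a finite quotient, $c$ is conjugate to $c^n$, so its order $m$ is prime to $p$. A periodic solution would give $x(1)=x(c^m)=x(1)+m$, which is impossible.

For $F(a,c)\times\langle t\rangle$, take $p=2$ and the conditions
$$
x(\gamma)=x(\gamma a)+x(\gamma at),\qquad x(\gamma c)=x(\gamma)+1 .
$$
In terms of the sequences $y_f=(x(ft^k))_{k\in\mathbb Z}$, where $f\in F(a,c)$, they read $y_f=\Delta y_{fa}$ and $y_{fc}=y_f+1$. The difference operator $\Delta$ is surjective. Hence a solution can be constructed edge by edge along the Cayley tree of $F(a,c)$.

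If $u\in F(a,c)$ and $x(\gamma u)-x(\gamma)$ does not depend on $\gamma$, then
$$
x(\gamma aua^{-1})=x(\gamma au)+x(\gamma atu)=x(\gamma a)+x(\gamma at)=x(\gamma).
$$
By induction, $x(\gamma a^kca^{-k})=x(\gamma)$ for all $k\ge1$. For a periodic solution, a suitable $k$ gives $x(\gamma c)=x(\gamma)$, a contradiction. ∎

Call a group *tame* if it has a cyclic hierarchy and contains neither of the subgroups in this lemma. Groups in $\mathcal H_n$ are finitely presented and torsion-free. By Bass–Serre theory, their finitely generated subgroups lie in $\mathcal H_n$ too. So finitely generated subgroups of tame groups are tame.

Recall the following about a torsion-free group hyperbolic relative to virtually abelian subgroups. Each nontrivial virtually abelian subgroup lies in a unique maximal one, and the maximal ones are malnormal. Any finitely many of their conjugacy classes can be included in the peripheral structure [Osi06].

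**Hyperbolicity lemma.** *A group with a cyclic hierarchy is tame if and only if it is hyperbolic relative to virtually abelian subgroups.*

**Proof.** The forbidden groups commensurate an infinite cyclic subgroup and are not virtually abelian. By malnormality, this proves the "if" part.

For the converse, add the edges of the hierarchy one at a time. Thus $\Gamma=A*_CB$ or $\Gamma=A*_C$, where the assertion is known for $A$ and $B$. The case $C=1$ is clear. Otherwise, let $P$ and $P'$ be the maximal virtually abelian subgroups of the factors that contain the two copies of $C$. If they are conjugate in $A$ (in the HNN case), change the stable letter so that $P=P'$, and put $E=P*_C$. In the other cases, put $E=P*_CP'$.

The group $\Gamma$ is obtained by attaching $E$ to the factors along $P$ and $P'$. By [Dah03, Theorem 0.1], it is hyperbolic relative to $E$ and the remaining peripheral subgroups. It remains to show that $E$ is virtually abelian.

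Let $E=P*_CP'$ with $P\ne C\ne P'$. Some nontrivial subgroup $C_0\le C$ has centralisers $Z$ and $Z'$ of finite index in $P$ and $P'$. Either $P=Z$ is cyclic, or $|Z:C|=\infty$; the same holds for $P'$. The amalgam $Z*_CZ'$ contains $F_2\times C_0$ unless both indices equal two. In that case, $E$ is the Klein-bottle group.

Let $E=P*_C$. Two adjacent conjugates of $P$ generate an amalgam of the kind just considered, so $P$ is cyclic and $E=\mathrm{BS}(m,n)$. If $|m|,|n|\ge2$, then three consecutive conjugates of $P$ generate a group with nontrivial centre that contains $F_2$. Tameness therefore leaves only $|m|=|n|=1$. ∎

**Separability lemma.** *Undistorted finitely generated subgroups of a tame group are separable.*

For limit groups, which suffice for the corollary, this is a theorem of Wilton [Wil08].

**Proof.** We use two known results.

- If a group with a cyclic hierarchy is hyperbolic relative to free abelian subgroups, then it is virtually sparse special, and its relatively quasiconvex (in particular, undistorted) subgroups are separable. See [Wis21, Chapters 15 and 18] and [HuW19, Theorem 5.16].
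- Suppose that a group is hyperbolic relative to virtually abelian subgroups, and splits as a finite graph of virtually sparse special groups with relatively quasiconvex edge groups. Then it is residually finite [HuW19, Theorem 5.18].

We show by induction on $n$ that the first result applies to a finite-index subgroup of any tame $\Gamma\in\mathcal H_n$. For $n=0$ this is clear. For $n>0$, the induction hypothesis and the second result show that $\Gamma$ is residually finite. The translation subgroup of each peripheral subgroup is its own centraliser in $\Gamma$, and so it is separable. Hence a finite-index subgroup of $\Gamma$ is hyperbolic relative to free abelian subgroups, as required. The separability of undistorted subgroups passes to finite-index overgroups. ∎

We shall argue by induction on the *complexity* of a tame group $\Gamma$. It equals

- $0$ if $\Gamma$ is trivial, or virtually abelian and non-cyclic;
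- $1$ if $\Gamma$ is free and nontrivial;
- in all other cases, $2n$ if $\Gamma$ is one-ended and $2n+1$ if it is not, where $n$ is least with $\Gamma\in\mathcal H_n$.

## 2. Geometric lemmata

In this section, $X$ is a connected locally finite graph, identified with its vertex set, and $G$ is a closed subgroup of $\operatorname{Aut}X$. We write $G_{(Y)}$ for the pointwise stabiliser of $Y\subseteq X$. A *lattice* is a subgroup acting on $X$ freely and with finitely many orbits. We assume that $G$ contains a tame lattice $\Gamma$. The letter $\Lambda$ denotes an arbitrary lattice in $G$.

Let $G^r$ be the set of all maps $X\to X$ that agree on each ball of radius $r$ with an element of $G$. Since $\Gamma$ is finitely presented, filling the short cycles makes $X$ simply connected. For large $r$, each map in $G^r$ is a self-covering of the resulting complex, so it is bijective. Thus $G^r$ is a closed subgroup of $\operatorname{Aut}X$; we consider only such $r$.

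We call $G$ *local* if $G=G^r$ for some $r$. The groups $G^r$ and $\operatorname{Aut}X$ are local. An open subgroup of a local group that contains $\Gamma$ is also local.

A *group shift* is a closed shift-invariant subgroup of $\Phi^{\mathbb Z^d}$, where $\Phi$ is a finite group. By the theorems of Kitchens and Schmidt [KiS89] (see also [BeK23]), *group shifts satisfy the descending chain condition, and the points with finite orbit are dense in each group shift*.

**Flat lemma.** *If $\Gamma$ is virtually abelian, then*

1. *$G$ has a largest compact normal subgroup $K$, and $K$ is open;*
2. *$G$ is local;*
3. *the elements $g$ such that $\Gamma\cap g^{-1}\Lambda g$ has finite index in $\Gamma$ are dense in $G$.*

**Proof.** By Trofimov's theorem [Tro84] (see [MSSW23]), $G$ has a compact open normal subgroup. The quotient is finitely generated and virtually abelian, so it has a largest finite normal subgroup. This proves 1 and shows that $\Lambda$ is virtually abelian.

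Suppose that a compact group of permutations is normalised by a group $A\cong\mathbb Z^d$ acting freely with finitely many orbits. Then it is a group shift under conjugation by $A$. Indeed, its orbits are finite and are permuted freely by $A$. So it embeds in $\operatorname{Sym}(D)^A$, where $D$ is a finite union of its orbits.

Apply this to the largest compact normal subgroup $K^*$ of some $G^{r_0}$. The descending chain $G^r\cap K^*$ stabilises. The images of $G^r$ in $G^{r_0}/K^*$ stabilise too, since they contain the image of $\Gamma$. As $\bigcap G^r=G$, we obtain 2.

To prove 3, it suffices to find such elements near the identity, because $\Lambda$ can be replaced by any conjugate. Choose free abelian finite-index subgroups $\{\gamma_a\}\le\Gamma$ and $\{\lambda_a\}\le\Lambda$ with the same image $A$ in $G/K$, indexed by $a\in A$. Let $a$ act on $X\sqcup X$ as $(\gamma_a,\lambda_a)$, and let $\sigma$ interchange the two copies. Since $\gamma_a\lambda_a^{-1}\in K$, this action normalises $\langle K\times K,\sigma\rangle$, which is therefore a group shift. Take a point with finite orbit close to $\sigma$. It maps the first copy to the second by some $k\in K$ close to $1$, and $k\gamma_a=\lambda_ak$ for all $a$ in a finite-index subgroup. ∎

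**Tree lemma.** *Suppose that $\Gamma$ has positive complexity. Then an open subgroup of $G$ containing $\Gamma$ acts on a tree $T$ without inversions, with open stabilisers and finitely many orbits. The vertex stabilisers $\Gamma_v$ are finitely generated and have smaller complexity. Moreover,*

- *either all edge stabilisers $\Gamma_e$ are trivial,*
- *or there is an invariant set of vertices, called **flat**, which contains an end of every edge, and whose stabilisers in $\Gamma$ are pairwise distinct maximal virtually abelian subgroups.*

**Proof.** Suppose that $\Gamma$ has more than one end. It is finitely presented, so $X$ is accessible. Hence $G$ acts on a tree with finitely many orbits, compact open edge stabilisers, and compactly generated vertex stabilisers with at most one end [KrM08]. The groups $\Gamma_v$ are cocompact in these stabilisers, so they are finitely generated and are trivial or one-ended.

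Suppose that $\Gamma$ is the group of a closed hyperbolic surface. Then $G$ acts on the circle $\partial X$ with compact kernel $K$. A profinite group of homeomorphisms of the circle is finite, so $K$ is open. The group $K\rtimes\Gamma$ acts through $\Gamma$ on the tree dual to a two-sided nonseparating simple closed curve. Subdivide the edges and declare the midpoints flat.

In the remaining case, $\Gamma$ is one-ended. Take the non-cyclic maximal virtually abelian subgroups as peripheral. Let $T$ be the JSJ tree of cylinders for splittings over virtually abelian subgroups relative to the peripheral ones [GuL17]. This tree is bipartite. The vertices of one class have distinct maximal virtually abelian stabilisers; we declare them flat. Any other vertex group is either the group of a compact hyperbolic surface, or is *rigid*, i.e. elliptic in all such splittings. The surface groups are free, as the closed case has been excluded.

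Let $n$ be least with $\Gamma\in\mathcal H_n$, and take a minimal cyclic splitting with vertex groups in $\mathcal H_{n-1}$. Its edge groups are infinite. A peripheral subgroup either fixes a vertex of its tree, or preserves a line whose edge groups it contains. Hence the tree of cylinders of this splitting is relative to the peripheral subgroups. Its vertex groups are virtually abelian or lie in $\mathcal H_{n-1}$. So the rigid groups $\Gamma_v$ have smaller complexity.

Quasi-isometries of $\Gamma$ act on $T$ and preserve the vertex types [HaH19, Corollaries 1.2 and 1.3]. Thus $G$ acts on $T$. An element fixes a flat vertex $v$ exactly when it moves an orbit $\Gamma_vx$ a finite Hausdorff distance. So $G_v$ is a countable union of closed sets and has countable index. By Baire's theorem, it is open. Any other vertex is determined by two of its flat neighbours, so its stabiliser is open too. ∎

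From now on, $G=G^{r_0}$ is local. When we use the tree lemma, we assume that $G$ itself acts on $T$; this is justified in each case below.

The stabiliser of a point of $X$ is compact, so it has finite orbits on $T$. Hence we can assign finite subtrees $T_x\subseteq T$ to the points $x\in X$ in a $G$-equivariant way. Take them so large that they cover $T$, and that the trees assigned to the points of any $r_0$-ball have a common vertex. For a vertex $v$ and an edge $e=vw$, put
$$
X_v=\{x\mid v\in T_x\},\qquad X_e=X_v\cap X_w .
$$
For any lattice $\Lambda$, the groups $\Lambda_v$ and $\Lambda_e$ have finitely many orbits on these nonempty sets. Joining the points that are at most a suitable fixed distance apart, we make $X_v$ and $X_e$ connected graphs. The groups $\Gamma_e$ are virtually abelian, hence undistorted, and so the groups $\Gamma_v$ are undistorted as well. Thus these graphs are uniformly quasi-isometrically embedded in $X$.

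For a closed subgroup $H$ with $\Gamma\le H\le G$, let $\overline H_v$ be the (closed) image of $H_v$ in $\operatorname{Aut}X_v$. Put $\widehat H_v=(\overline H_v)^r$. This is a local group with the lattice $\Gamma_v$. For sufficiently large $r$,

> $(*)$ *each element of $\widehat H_v$ agrees with an element of $H$ on $X_e$, for each edge $e$ at $v$. Any family of maps $f_v\in H\circ\widehat H_v$, $v\in T$, that agree on the sets $X_e$ is the family of restrictions of one element of $G$.*

Indeed, let $J$ be the setwise stabiliser of $X_e$ in $H$. It is open and contains $H_{(X_e)}$. By compactness, it contains the pointwise stabiliser of every sufficiently large ball in $X_e$. An element $f\in\widehat H_v$ agrees with some $h_x\in H$ on a large ball around each $x\in X_e$. As $X_e$ is connected, all the $h_x$ lie in one coset $hJ$. So $h^{-1}f|_{X_e}$ is locally induced by $J$. By the flat lemma, it is induced by an element of $J$.

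For the second assertion, the maps $f_v$ define one map $X\to X$, because the trees $T_x$ are connected. Each $r_0$-ball lies in some $X_v$, so this map belongs to $G^{r_0}=G$.

Fix a point $o\in X$, and give each edge at distance $n$ from $o$ the length $(n+1)^{-2}$. This defines the *Floyd metric*, whose completion is compact. Two subsets of $X$ are *apart* if they have no common limit point in the completion. This notion does not depend on $o$. We need three elementary facts.

- Quasi-isometric embeddings are Lipschitz for the Floyd metrics. So sets that are apart have preimages that are apart.
- A quasigeodesic with fixed constants that avoids the $d$-ball around $o$ has Floyd length $O(1/d)$.
- A graph quasi-isometric to $\mathbb Z^n$ has two limit points if $n=1$, and one if $n\ge2$.

**Independence lemma.** *If $G$ is local and $Y_1,Y_2\subseteq X$ are apart, then there is an open subgroup $U\le G$ with the following property: for each $k\in U$, some $h\in G$ agrees with $k$ on $Y_1$ and fixes $Y_2$ pointwise.*

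**Proof.** If $Y_1$ or $Y_2$ is finite, let $U$ be its pointwise stabiliser and take $h=1$ or $h=k$. This settles complexity zero. In general, it suffices to treat an open subgroup of $G$, so we may use the tree $T$.

Choose a root $v_0\in T_o$. Let $Z_e$ be the union of the sets $X_v$ over the vertices $v$ separated from $v_0$ by the edge $e$. Any path from $o$ to $Z_e$ meets $X_e$, and any ball meets only finitely many $X_e$. By the second fact above, as $e$ runs over the edges of $T$, the distance from $o$ to $Z_e$ tends to infinity and the Floyd diameter of $Z_e$ tends to zero.

Outside some ball, $Y_1$ and $Y_2$ are at Floyd distance at least $3\varepsilon>0$. Choose a finite subtree $T_0\ni v_0$ such that, for each edge $e$ leaving $T_0$, the set $Z_e$ avoids this ball and has diameter less than $\varepsilon$. Enlarge $Y_1$ and $Y_2$ in two steps.

- Add to $Y_i$ each such $Z_e$ that meets it.
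- The union of the sets $X_e$ over the edges of $T_0$ has finitely many limit points. Split it into a part accumulating only at limit points of $Y_1$ and a part accumulating at none of them. Add these parts to $Y_1$ and $Y_2$, respectively.

The enlarged sets are still apart. For each $v\in T_0$, apply the induction hypothesis to $\widehat G_v$ and the sets $Y_i\cap X_v$. If $k$ lies in a sufficiently small open subgroup, it fixes $T_0$, and we obtain $h_v\in\widehat G_v$ equal to $k$ on $Y_1\cap X_v$ and to the identity on $Y_2\cap X_v$. By the second step, these maps agree along the edges of $T_0$.

Let $e$ leave $T_0$ at $v$. On $Z_e$, use $k$ or the identity if $Z_e$ was added to $Y_1$ or $Y_2$, respectively. Otherwise, use any element of $G$ agreeing with $h_v$ on $X_e$. By $(*)$, such an element exists, and all these maps combine into an element $h\in G$. It behaves as required on the original sets. ∎

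In the next lemma, we allow also a virtually abelian non-cyclic $\Gamma$. In this case, $T$ is a single flat vertex $v$, and $X_v=X$.

**Straightening lemma.** *For each finite set $W\subseteq X$, there is a closed subgroup $H\le G$ that contains $\Gamma$ and a conjugate of $\Lambda$, such that $G=HG_{(W)}$ and $H_{(X_v)}$ is open in $H$ for every flat $v$.*

**Proof.** Let $\pi_v$ be the (multivalued) nearest-point projection to $X_v$, where $v$ is flat. Regard all the corresponding groups $\Gamma_v$ as peripheral. By [Sis13], there is a constant $\delta$ such that

- $\pi_v(X_w)$ has diameter at most $\delta$ for each flat $w\ne v$;
- if projections of $x$ and $y$ are more than $\delta$ apart, then any geodesic from $x$ to $y$ passes within $\delta$ of both.

Let $W$ lie in the $\rho$-ball around $o$. For $z\in X_v$, put
$$
Y(v,z)=\{y\in X\mid d(\pi_v(y),z)\le\rho+4\delta\}.
$$
This set and $X_v$ are apart. If $X_v=X$, it is finite. Otherwise, in the Bowditch compactification, $X_v$ accumulates only at its parabolic point, and a set with bounded projection does not accumulate there. The Floyd completion maps continuously onto that compactification [Ger12], which proves the claim.

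By the independence lemma, there are open subgroups $U(v,z)\le G_v$, each of whose elements agrees on $X_v$ with an element of $G_{(Y(v,z))}$. The group $\Gamma$ acts on the pairs $(v,z)$ freely with finitely many orbits, and we choose these subgroups equivariantly.

Let $Q_v$ be the quotient of $\overline G_v$ by its largest compact normal subgroup. For a group $P$, write $P^{[m]}$ for the subgroup generated by the $m$th powers. Fix $M$ such that $\Gamma_v^{[M]}$ and $\Lambda_v^{[M]}$ are free abelian for all flat $v$; these groups then embed in $Q_v$. For sufficiently divisible $L$, they have unique subgroups
$$
A_v\le\Gamma_v^{[M]},\qquad B_v\le\Lambda_v^{[M]}
$$
with image $Q_v^{[L]}$. Call $g\in G$ *straight at $v$* if $gA_vg^{-1}$ and $B_{gv}$ induce the same permutation group on $X_{gv}$.

Distinct flat vertices have distinct sets $X_v$, so straightness at $v$ depends only on $g|_{X_v}$. It is preserved by the substitutions $(g,v)\mapsto(\lambda g\gamma^{-1},\gamma v)$, where $\lambda\in\Lambda$ and $\gamma\in\Gamma$.

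By the flat lemma, each double coset in $\Lambda\backslash G/U(v,z)$ contains some $g$ for which $\Gamma_v$ and $(g^{-1}\Lambda g)_v$ have commensurable images in $\overline G_v$. This $g$ is straight at $v$ for all sufficiently divisible $L$. Up to the action of $\Gamma$, there are finitely many pairs $(v,z)$ and double cosets. Hence we can fix one $L$ such that

> $(**)$ *for every $g\in G$ and every pair $(v,z)$, there is $h\in G_{(Y(v,z))}$ such that $gh$ is straight at $v$.*

Enumerate the flat vertices so that the distances $d_j=d(o,X_{v_j})$ do not decrease, and take $z_j\in\pi_{v_j}(o)$. By the second property of projections, the $(d_j+\rho)$-ball around $o$ projects into the $(\rho+3\delta)$-ball around $z_j$. Each $X_{v_i}$ with $i<j$ meets the former ball. By the first property, $Y(v_j,z_j)$ therefore contains this ball and all these $X_{v_i}$.

Start with any $g$, and apply $(**)$ to $(v_1,z_1),(v_2,z_2),\dots$ in turn. No step spoils the earlier ones. The process stops or converges, since $d_j\to\infty$. We obtain an element of $gG_{(W)}$ that is straight everywhere.

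Let $H$ consist of all $g\in G$ such that, for each flat $v$, the groups $gA_vg^{-1}$ and $A_{gv}$ induce the same permutation group on $X_{gv}$. This is a closed subgroup containing $\Gamma$. The everywhere straight elements form a coset $g_0H$. It contains $\Lambda g_0$ and meets every coset $gG_{(W)}$. Thus $g_0^{-1}\Lambda g_0\le H$ and $G=HG_{(W)}$.

Finally, let $h\in H_v$ fix a finite set of representatives of the $A_v$-orbits in $X_v$, together with their images under the generators of $A_v$. On $X_v$, the element $h$ normalises the freely acting group $A_v$. It must then commute with these generators, and so it fixes $X_v$ pointwise. Hence $H_{(X_v)}$ is open in $H$. ∎

Call a map of finite sets *even* if its fibres have the same nonzero size. For a finite nonempty $W\subseteq X$, the finite set $\Lambda\backslash G/G_{(W)}$ consists of the restrictions $g|_W$ taken modulo $\Lambda$. We call them *$W$-patterns*. Since $\Lambda$ acts freely, the projection $\Lambda\backslash G/U\to\Lambda\backslash G/G_{(W)}$ is even for every open $U\le G_{(W)}$. The group $\Gamma$ acts on $\Lambda\backslash G$ from the right.

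**Equidistribution lemma.** *Let $G$ be local. For each finite nonempty $W\subseteq X$, there is a finite $\Gamma$-set $S$ with an equivariant map $S\to\Lambda\backslash G$ whose composition with the map to $W$-patterns is even.*

**Proof.** If $\Gamma$ is trivial, take $S=\Lambda\backslash G$. In general, we may conjugate $\Lambda$ and enlarge $W$. We may also replace $G$ by an open subgroup $G_0\supseteq\Gamma$. Indeed, take $W$ with $G_{(W)}\le G_0$. The set $\Lambda\backslash G$ is a finite disjoint union of sets $\Lambda_j\backslash G_0$ with lattices $\Lambda_j$, and we take the corresponding $\Gamma$-sets with suitable multiplicities.

So we may use the tree $T$. Increasing $r_0$, we arrange that $W\subseteq X_{v_0}$ for some $v_0$. Take $H$ from the straightening lemma, or put $H=G$ if the first alternative of the tree lemma holds. Conjugate $\Lambda$ into $H$. The groups $H$ and $G$ have the same patterns on $W$, and hence on $\gamma W$ for all $\gamma\in\Gamma$.

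In complexity zero, $H$ is discrete and $S=\Lambda\backslash H$ works. Otherwise, each $H_{(X_e)}$ is open in $H$. So it equals $H_{(W_e)}$ for a finite nonempty $W_e\subseteq X_e$, and the set
$$
\Omega_e=\Lambda\backslash H/H_{(X_e)}
$$
is finite. Let $\Omega_v=\Lambda\backslash(H\circ\widehat H_v)$, a set of maps $X_v\to X$ taken modulo $\Lambda$. By $(*)$, restriction gives maps $\Omega_v\to\Omega_e$ for the edges $e$ at $v$.

*Vertices.* Choose representatives of the $\Gamma$-orbits of vertices, including $v_0$. For each representative $v$, choose a finite set $V\subseteq X_v$ containing $W_e$ for representatives $e$ of the $\Gamma_v$-orbits of edges at $v$. If $v=v_0$, let $V$ contain $W$ too. Take $r$ so large that $\widehat H_v$ and $H_v$ have the same restrictions to $V$.

Write $H=\bigsqcup_j\Lambda g_jH_v$, a finite union. Put $\Lambda_j=(g_j^{-1}\Lambda g_j)_v$ and $U=H_v\cap H_{(V)}$. Apply the induction hypothesis to the lattices $\Gamma_v$ and $\Lambda_j$ in $\widehat H_v$. It gives finite $\Gamma_v$-sets that map to $\Lambda_j\backslash\widehat H_v$ and are even over $\Lambda_j\backslash H_v/U$. Map them to $\Omega_v$ by $\Lambda_jf\mapsto\Lambda g_jf$. With suitable multiplicities, their union $S_v$ is even over
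$$
\bigsqcup_j\Lambda_j\backslash H_v/U=\Lambda\backslash H/U .
$$
Hence $S_v$ is even over $\Omega_e$ for the chosen edges at $v$, and, by $\Gamma_v$-equivariance, for all edges at $v$. Also, $S_{v_0}$ is even over the $W$-patterns.

Taking multiples again, make all these sets of the same size. Translating by $\Gamma$, we obtain an equivariant family of sets $S_v\to\Omega_v$ indexed by all vertices of $T$.

*Edges.* The kernel of the action of $\Gamma_v$ on $S_v$ is undistorted in $\Gamma$, and hence separable. So there is a normal finite-index subgroup $N\le\Gamma$ such that each $N_v$ acts trivially on $S_v$.

For each edge $e=vw$, the sets $S_v$ and $S_w$ have the same size and are even over $\Omega_e$. Thus there is a bijection $S_v\to S_w$ over $\Omega_e$. These bijections can be chosen $N$-equivariantly, because $N_e$ acts trivially on both sets.

Let $S'$ be the set of all families $(s_v)_{v\in T}$, $s_v\in S_v$, compatible with the bijections. As $T$ is a tree, $S'$ projects bijectively onto every $S_v$. Given such a family, move outwards from $v_0$ and choose representing maps $X_v\to X$ that agree on the sets $X_e$. By $(*)$, they define an element of $G$. It is unique modulo $\Lambda$, since $\Lambda$ acts freely.

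We have obtained an $N$-equivariant map $S'\to\Lambda\backslash G$. It is even over the patterns on each set $\gamma W\subseteq X_{\gamma v_0}$, where $\gamma\in\Gamma$. Therefore the induced $\Gamma$-set $S=S'\times_N\Gamma$ is even over the $W$-patterns. ∎

## 3. Proof of the main theorem

Let finite complexes $K_1$ and $K_2$ have the same universal covering, and let $\Gamma=\pi_1(K_1)$ be tame. Let $X$ be the one-skeleton of the universal covering, and let $G$ be the automorphism group of this covering complex. Then $G$ is local, and $\Gamma$ and $\Lambda=\pi_1(K_2)$ are lattices in $G$.

By the equidistribution lemma, some coset $\Lambda g$ has a finite $\Gamma$-orbit. So $\Gamma\cap g^{-1}\Lambda g$ has finite index in $\Gamma$. The quotient of the universal covering by this subgroup is a finite common covering of $K_1$ and $K_2$. Thus *tame groups are Leighton*.

Conversely, let $K$ be any finite complex whose fundamental group $\Gamma$ contains one of the forbidden subgroups. Take the system from the equation lemma. For each of its equations $E$, denote the words in $E$ by $w_{Ej}$ and the right-hand side by $b_E$. Consider the following graphs, on which $\Gamma$ acts freely from the left.

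- The graph $Y$ has vertices $\gamma$ and $(\gamma,E)$, where $\gamma\in\Gamma$. For each $j$, an edge joins $(\gamma,E)$ to $\gamma w_{Ej}$.
- The graph $Y_\epsilon$, where $\epsilon\in\{0,1\}$, has vertices $(\gamma,s)$ and $(\gamma,E,\sigma)$. Here $s\in\mathbb Z/p$, and $\sigma=(\sigma_j)$ is a tuple with $\sum_j\sigma_j=\epsilon b_E$. For each $j$, an edge joins $(\gamma,E,\sigma)$ to $(\gamma w_{Ej},\sigma_j)$.

Map $Y$ equivariantly to the one-skeleton of the universal covering $\widetilde K$. Replacing $K$ by a mapping cylinder, we may assume that $Y\subseteq\widetilde K$. Let $X_\epsilon$ be $\widetilde K$ together with the mapping cylinder of the natural projection $Y_\epsilon\to Y$. Both complexes $X_\epsilon$ map to the finite complex
$$
K^+=K\cup\bigl((Y/\Gamma)\times[0,1]\bigr).
$$
Subdivide everything barycentrically twice, and number the vertices of $K^+$ by $1,2,\dots$ Attach $i$ pendant edges to each vertex of $X_\epsilon$ lying over the vertex $i$. The complexes $K_\epsilon=X_\epsilon/\Gamma$ are finite and deformation retract to $K$. Their universal coverings are $X_\epsilon$.

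A solution $x$ of the system gives an isomorphism $Y_0\to Y_1$ over $Y$:
$$
(\gamma,s)\mapsto(\gamma,\,s+x(\gamma)),\qquad
(\gamma,E,(\sigma_j))\mapsto\bigl(\gamma,E,(\sigma_j+x(\gamma w_{Ej}))\bigr).
$$
So $X_0\cong X_1$, i.e. $K_0$ and $K_1$ have a common covering.

Suppose that they have a finite one. Then some isomorphism $\varphi\colon X_0\to X_1$ conjugates a normal finite-index subgroup $N\le\Gamma$ into $\Gamma$. The pendant edges force $\varphi$ to commute with the maps to $K^+$. In particular, $\varphi$ acts on $\widetilde K$ as an element of $\Gamma$. Composing with the inverse of this element, we may assume that $\varphi$ is the identity on $\widetilde K$. Then $\varphi$ commutes with $N$.

The vertex $(\gamma,0)$ is sent to a vertex of the form $(\gamma,x(\gamma))$. The vertex $(\gamma,E,0)$ is sent to some $(\gamma,E,\sigma)$, and its $j$th edge shows that $\sigma_j=x(\gamma w_{Ej})$. Thus $x$ is an $N$-invariant solution of the system, which contradicts the equation lemma.

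Together with the hyperbolicity lemma, this proves the following.

**Main theorem.** *For a group $\Gamma$ with a cyclic hierarchy, the following are equivalent:*

1. *$\Gamma$ is Leighton;*
2. *$\Gamma$ contains neither $F_2\times\mathbb Z$ nor $\mathrm{BS}(1,n)$ with $|n|\ge2$;*
3. *$\Gamma$ is hyperbolic relative to virtually abelian subgroups.*

*Moreover, if the fundamental group of an arbitrary finite complex $K$ violates condition 2, then there is a non-Leighton pair of complexes of dimension $\max(2,\dim K)$, both homotopy equivalent to $K$.*

**Proof of the corollary.** Limit groups are tame. A finitely generated residually free group that is not a limit group contains $F_2\times\mathbb Z$ [Bau67]. This proves 1.

Free products of free abelian groups are tame. Any other Artin group has either two standard generators with a finite label $m\ge3$, or three standard generators that generate $F_2\times\mathbb Z$. In the first case, these two generators generate a group that is virtually $F_k\times\mathbb Z$ with $k\ge2$. Here we use that standard subgroups of Artin groups are the expected Artin groups [Lek83]. This proves 2.

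To obtain 3, apply the equidistribution lemma to the full automorphism group of the common Cayley graph. ∎
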